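\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\newcommand{\mm}{\mathfrak m}

\begin{document}

\title{Algebra retracts and the Backelin--Roos property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, over an infinite field, an algebra retract of a Koszul algebra with the Backelin--Roos property has this property as well. This answers a question of Conca, Iyengar, Nguyen and R\"omer. We also prove that the property ascends and descends modulo regular linear forms and regular quadrics, and we determine the Koszul binomial edge ideals which have it.
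\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field, $S=K[x_1,\ldots,x_n]$, and $R=S/I$, where $I$ is a graded ideal contained in $(x_1,\ldots,x_n)^2$. One calls $R$ Koszul if the minimal free resolution of $K$ over $R$ is linear. This condition gives little control on the Betti numbers of other modules. Roos \cite{Ro} found Koszul algebras over which the Poincar\'e series $P^R_M(t)$ of the finitely generated modules have no common denominator.

The main way of excluding such behavior goes through Golod maps. A surjection $Q\to R$ of standard graded algebras with kernel in $Q_{\geq 2}$ is {\em Golod} if
\[
P^R_K(t)=\frac{P^Q_K(t)}{1-t(P^Q_R(t)-1)}.
\]
If such a map exists with $Q$ a complete intersection, then $R$ has the {\em Backelin--Roos property}. For a Koszul algebra $R$, the results of Herzog and Iyengar \cite{HI} give:
\begin{center}
$R$ has the Backelin--Roos property $\Longrightarrow$ $R$ is absolutely Koszul\\
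$\Longrightarrow$ the series $P^R_M(t)$ are rational with a common denominator.
\end{center}
Here absolutely Koszul means that all finitely generated graded modules have finite linearity defect.

\medskip

An {\em algebra retract} of $R$ is a standard graded subalgebra $R'$ for which there is a graded algebra map $R\to R'$ restricting to the identity of $R'$. If $R$ is Koszul, then $R'$ is Koszul and has a linear resolution over $R$ \cite[Proposition 1.4]{OHH}. Baskoroputro, Ene and Ion \cite{BEI}, following \cite{EHH}, based their classification of the Koszul pairs of graphs on this fact. Induced subgraphs give retracts, so it is enough to exclude a few small graphs and then to describe the graphs which avoid them.

One would like to treat the Backelin--Roos property in the same way, since small examples can often be excluded just by their Hilbert series. Conca, Iyengar, Nguyen and R\"omer \cite{CINR} studied the behavior of this property under standard operations on Koszul algebras, and four cases remained undecided in \cite[Remark 3.10]{CINR}. These are descent to retracts, descent modulo a regular linear form, and ascent and descent modulo a regular quadric. They singled out the first one in \cite[Question 3.11]{CINR}:
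\begin{center}
{\em If $R$ is Koszul and has the Backelin--Roos property,\\ does every algebra retract of $R$ have this property?}
\end{center}

By \cite[Propositions 2.3 and 3.4]{CINR}, such a retract $R'$ is absolutely Koszul. Up to a field extension, a positive answer follows from \cite{AS} if $\dim_K R'_2\leq 3$, and from \cite{MM} if $R'$ is defined by at most four quadrics and $K$ has characteristic zero. The difficulty in general is that the image in $R'$ of the given complete intersection is of no direct use: its equations need not restrict to a regular sequence.

\medskip

In this paper we settle all four cases over any infinite field. Over a finite field, our conclusions hold after a finite extension. In Theorem~\ref{main} we prove that, for a Koszul algebra $R$ over an infinite field, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $R$ has the Backelin--Roos property;
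\item[(ii)] $R$ is an algebra retract of a Koszul algebra with the Backelin--Roos property;
\item[(iii)] a Tate complex of $R$, built on an arbitrary list of quadrics of $I$, has homology only in its first two rows.
\end{itemize}
Moreover, if these conditions hold and $I\neq 0$, then the least codimension of a complete intersection with a Golod map onto $R$ is $\reg R-1$. Here $\reg R$ denotes the regularity of $R$ over $S$.

Condition (iii) does not mention regular sequences, and it passes to a retract because the retract has a linear resolution. The main work is to get from (iii) back to a complete intersection. This rests on Theorem~\ref{vanishing}, proved in Section~\ref{one}, which extends a theorem of Bruns \cite{Br} on products in Koszul homology.

Section~\ref{two} contains the main theorem and the statements on regular elements. In Section~\ref{three} we carry out the method of \cite{BEI} for the Backelin--Roos property of binomial edge ideals of graphs and of pairs of graphs.

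\section{A vanishing theorem for Tate complexes}
\label{one}

Let $R=S/I$ be as above, with graded maximal ideal $\mm$. Let $R\otimes\Lambda$ be its Koszul complex, where $\Lambda$ is the exterior algebra over $K$ on $e_1,\ldots,e_n$ and $\partial e_i=x_i$. A {\em linear cycle} is an element $z=\sum_i\ell_ie_i$, with $\ell_i\in S_1=R_1$, such that the quadric $q(z)=\sum_i\ell_ix_i\in S$ belongs to $I$. Every quadric of $I$ is of the form $q(z)$. We write $Z$ for the vector space of linear cycles.

A {\em system} for $R$ is a finite dimensional vector space $W$ together with a linear map $W\to Z$, not necessarily injective. Choose a basis $T_1,\ldots,T_s$ of $W$. We denote its image by $z_1,\ldots,z_s$ and the dual basis of $W^*$ by $\chi_1,\ldots,\chi_s$. The elements of $W^*$ act by contraction on the divided power algebra $\Gamma(W)$, so that $\chi_kT_k^{(j)}=T_k^{(j-1)}$. The {\em Tate complex} of $W$ is the DG algebra
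\[
C(R,W)=R\otimes\Lambda\otimes\Gamma(W),\qquad d=\partial+\sum_{k=1}^s z_k\chi_k.
\]
It does not depend on the basis. We give $e_i$ homological and internal degree $1$, and $T_k$ homological and internal degree $2$.

The differential maps $R_a\otimes\Lambda\otimes\Gamma(W)$ into $R_{a+1}\otimes\Lambda\otimes\Gamma(W)$. We denote the homology at the $a$-th of these spaces by $H^a(R,W)$ and call it the {\em $a$-th row}. It is the part of the homology where the internal degree exceeds the homological degree by $a$. For a graded $R$-module $M$, the rows $H^a(M,W)$ of $M\otimes_RC(R,W)$ are defined in the same way.

\begin{Definition}{\em
The system $W$ is {\em Golod} if $H^a(R,W)=0$ for all $a\geq2$. It is {\em regular} if $q(z_1),\ldots,q(z_s)$ is a regular sequence in $S$.}
\end{Definition}

Golod conditions on Tate complexes go back to Avramov's generalized Golod rings \cite{Av}, and were used for Koszul algebras in \cite{AS}. The operators $\chi_k$ are those of Gulliksen \cite{Gu}.

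Suppose that $W$ is regular and let $Q=S/(q(z_1),\ldots,q(z_s))$. By Tate's theorem \cite[Theorem 4]{T}, $C(Q,W)$ is a free resolution of $K$ over $Q$. Hence
\begin{equation}\label{rows}
H^a(R,W)=\bigoplus_i\Tor_i^Q(R,K)_{i+a}.
\end{equation}
In particular, $\reg R$ is the largest $a$ with $H^a(R,0)\neq0$.

Next, let $Q\to R$ be any graded surjection with kernel in $Q_{\geq2}$. By \cite[Proposition 5.8]{HI} and \cite[Remark 3.1]{CINR}, $R$ is Koszul and this map is Golod if and only if $Q$ is Koszul and $\Tor_i^Q(R,K)_j=0$ for $j>i+1$. The Koszul complete intersections are those defined by quadrics. Thus (\ref{rows}) gives the following translation.

\begin{Lemma}\label{translate}
A Koszul algebra $R$ has the Backelin--Roos property if and only if it has a regular Golod system. More precisely, a regular system is Golod if and only if the corresponding map $Q\to R$ is Golod.
\end{Lemma}

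We now compare a system with its subspaces. For $u\in C(R,W)$, let $u_0\in R\otimes\Lambda$ be the part of $u$ which involves no $T_k$. Since $z_1\cdots z_sz_k=0$ for all $k$, the assignment $u\mapsto z_1\cdots z_su_0$ commutes with the differentials up to sign. It induces maps
\[
\theta_W\colon H^a(R,W)\longrightarrow H^{a+s}(R,0).
\]

\begin{Lemma}\label{subspaces}
Let $W$ be a system of dimension $s$.
\begin{enumerate}
\item[{\em (a)}] If some subspace of $W$ is Golod, then $W$ is Golod.
\item[{\em (b)}] If $W$ is Golod, then $\reg R\leq s+1$, and the kernel of $\theta_W$ on $H^1(R,W)$ is $\sum_k\chi_kH^1(R,W)$.
\item[{\em (c)}] Suppose that $W$ is Golod, $s>0$, and $\theta_W$ vanishes on $H^1(R,W)$. Then $\Ker\chi$ is Golod for every $\chi$ outside a finite union of proper subspaces of $W^*$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We omit $R$ from the notation. Let $0\neq\chi\in W^*$ and $W'=\Ker\chi$. Then $\chi\colon C(W)\to C(W)$ is a surjective chain map with kernel $C(W')$. This gives an exact sequence
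\begin{equation}\label{les}
H^a(W')\longrightarrow H^a(W)\stackrel{\chi}{\longrightarrow}H^a(W)\stackrel{\delta}{\longrightarrow}H^{a+1}(W')\longrightarrow H^{a+1}(W).
\end{equation}
To compute $\delta$, let $\chi=\chi_s$ and let $u=\sum_jT_s^{(j)}v_j$ be a cycle, with $v_j\in C(W')$. Then $dv_j+z_sv_{j+1}=0$ for all $j$. The element $\sum_jT_s^{(j+1)}v_j$ lifts $u$ and has differential $z_sv_0$. Thus $\delta[u]=[z_sv_0]$.

(a) We may assume that the Golod subspace is a hyperplane $W'$. By (\ref{les}), $\chi$ is injective on $H^a(W)$ for $a\geq2$. As $\chi$ lowers the homological degree, $H^a(W)=0$.

(b) Let $W_j$ be the span of $T_1,\ldots,T_j$. The composition of the connecting maps is a map
\[
\theta_j\colon H^1(W)\longrightarrow H^{s-j+1}(W_j)
\]
which commutes with $\chi_1,\ldots,\chi_j$. By the formula for $\delta$, we have $\theta_0=\theta_W$. We claim that $H^a(W_j)=0$ for $a>s-j+1$, and that $\theta_j$ is surjective with kernel $\sum_{k>j}\chi_kH^1(W)$.

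For $j=s$ this is the hypothesis. Assume it for some $j>0$, and apply (\ref{les}) to $W_{j-1}\subset W_j$. We get $H^a(W_{j-1})=0$ for $a>s-j+2$, and $\delta$ identifies $H^{s-j+2}(W_{j-1})$ with the cokernel of $\chi_j$ on $H^{s-j+1}(W_j)$. This proves the claim for $j-1$. The case $j=0$ is (b).

(c) The space $H^1(W)$ is finite dimensional in each homological degree. Let $N$ be its graded dual. It is a graded module over the polynomial ring $P=\Sym(W^*)$, and it is finitely generated because it is a subquotient of $(R_1\otimes\Lambda)^*\otimes P$.

By (b), $H^1(W)=\sum_k\chi_kH^1(W)$. Hence no non-zero element of $N$ is killed by $W^*$, and each associated prime of $N$ meets $W^*$ in a proper subspace. A non-zero $\chi$ outside these subspaces is injective on $N$, hence surjective on $H^1(W)$. Now (\ref{les}) gives $H^a(\Ker\chi)=0$ for all $a\geq2$.
\end{proof}

The next theorem shows that the hypothesis on $\theta_W$ in (c) holds as soon as $W$ is too large to be regular. Its special case $\theta_W(1)=0$ is contained in \cite{Br}. The device of testing a map of free complexes against a big Cohen--Macaulay module is also used in \cite{AIN}.

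\begin{Theorem}\label{vanishing}
Let $c=\height I$ and let $W$ be a system of dimension $s>c$. Then $\theta_W=0$.
\end{Theorem}

\begin{proof}
We lift $\theta_W$ to a map of complexes of free $R$-modules, and show that the lift becomes trivial after tensoring with a suitable module.

{\em Step 1: the lift.} Write $x_i$ and $y_i$ for $x_i\otimes1$ and $1\otimes x_i$ in $R\otimes_KR$. Let $Y=(R\otimes_KR)\otimes\Lambda$ be the Koszul complex with $\partial e_i=x_i-y_i$. If $z_k=\sum_{i,j}a_{ij}x_je_i$, we set
\[
\widetilde z_k=\sum_{i,j}a_{ij}(x_je_i+y_ie_j).
\]
This is a cycle of $Y$, since $\partial\widetilde z_k=\sum a_{ij}x_ix_j-\sum a_{ij}y_iy_j=0$. Let $X=Y\otimes\Gamma(W)$, with differential $\partial+\sum_k\widetilde z_k\chi_k$, and define
\[
\varphi\colon X\longrightarrow Y,\qquad \varphi(u)=\widetilde z_1\cdots\widetilde z_su_0.
\]
The map $\varphi$ commutes with the differentials up to sign and raises the homological degree by $s$.

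We let $R$ act through the $y_i$. Then $X$ and $Y$ are complexes of free $R$-modules in non-negative degrees, $\varphi$ is $R$-linear, and $\varphi\otimes_RK$ induces $\theta_W$. The Koszul complex of the $x_i-y_i$ resolves $S$ over $S\otimes_KS$. Therefore
\[
H_i(Y\otimes_RM)=\Tor_i^S(R,M)
\]
for every $R$-module $M$.

{\em Step 2: the test module.} By a theorem of Hochster, the local ring $R_\mm$ has a module $B$, not necessarily finitely generated, such that $B\neq\mm B$ and every system of parameters is a $B$-regular sequence; see \cite[Theorem 8.4.2 and Corollary 8.5.3]{BH}. We claim that
\begin{equation}\label{tor}
\Tor_i^S(R,B)=0\quad\text{for } i>c.
\end{equation}

Let $F$ be the minimal free resolution of $R$ over $S$. Let $J_i$ be the ideal of the $r_i$-minors of $F_i\to F_{i-1}$, where $r_i$ is the rank of this map. Then $\height J_i\geq i$, so $\dim R/J_iR\leq n-i$. Since $\dim R=n-c$, for $i>c$ the ideal $J_i$ contains $i-c$ elements of a system of parameters of $R_\mm$. Hence $J_i$ has grade at least $i-c$ on $B$. By the acyclicity criterion \cite[Theorem 9.1.6]{BH}, these inequalities imply that
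\[
\cdots\longrightarrow F_{c+1}\otimes_SB\longrightarrow F_c\otimes_SB
\]
has homology only at its right end. This proves (\ref{tor}).

{\em Step 3: the conclusion.} Let $N\subset Y\otimes_RB$ be the subcomplex formed by the cycles of degree $s$ and by all the elements of degree greater than $s$. It is exact, by (\ref{tor}) and because $s>c$. The map $\varphi\otimes_RB$ takes its values in $N$.

Let $L$ be a free resolution of $K$ over $R$. Then $\varphi\otimes_R(B\otimes_RL)$ factors through the exact complex $N\otimes_RL$, so it is zero in homology. Let $L'$ be a free resolution of $B$ over $R$. We have quasi-isomorphisms
\[
B\otimes_RL\longleftarrow L'\otimes_RL\longrightarrow L'\otimes_RK,
\]
and they remain so after tensoring with $X$ or $Y$. Thus $\varphi\otimes_R(L'\otimes_RK)$ is zero in homology as well.

Finally, $L'\otimes_RK$ is a complex of $K$-vector spaces with $H_0=B/\mm B\neq0$, so it has $K$ as a direct summand. Consequently $\varphi\otimes_RK$ is zero in homology.
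\end{proof}

\section{Retracts of algebras with the Backelin--Roos property}
\label{two}

We can now prove the main result. We regard $Z$ as a system by means of the identity map.

\begin{Theorem}\label{main}
Let $R=S/I$ be a Koszul algebra over an infinite field. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $R$ has the Backelin--Roos property;
\item[(ii)] $R$ is an algebra retract of a Koszul algebra with the Backelin--Roos property;
\item[(iii)] $R$ has a Golod system;
\item[(iv)] the system $Z$ of all linear cycles is Golod;
\item[(v)] $R$ is a quotient of a Koszul algebra $A$ with the Backelin--Roos property, and $R$ has a linear resolution over $A$.
\end{itemize}
If they hold and $I\neq0$, then the least codimension of a complete intersection $Q$ with a Golod map $Q\to R$ is $\reg R-1$.
\end{Theorem}

\begin{proof}
The implications (i)$\Rightarrow$(ii) and (iv)$\Rightarrow$(iii) are trivial, and (ii)$\Rightarrow$(v) follows from \cite[Proposition 1.4]{OHH}.

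Suppose that $W$ is Golod. Then so is $W\oplus Z$, by Lemma~\ref{subspaces}(a). Write $W\oplus Z=W_0\oplus Z$, where $W_0$ is the kernel of the map to $Z$. Then $C(R,W\oplus Z)=C(R,Z)\otimes\Gamma(W_0)$ is a direct sum of copies of $C(R,Z)$. This gives (iii)$\Rightarrow$(iv).

It remains to prove (v)$\Rightarrow$(iii), (iii)$\Rightarrow$(i), and the last assertion.

\subsection*{Proof of (v)$\Rightarrow$(iii)}

The kernel of $A\to R$ is generated by linear forms. We choose a basis $x_1,\ldots,x_m$ of $A_1$ such that $R=A/(x_{n+1},\ldots,x_m)$. Let $q_1,\ldots,q_s$ be the quadrics which define a complete intersection with a Golod map onto $A$. Write
\[
q_k=\sum_{i\leq j}a_{kij}x_ix_j,\qquad z_k=\sum_{i\leq j}a_{kij}x_je_i.
\]
By Lemma~\ref{translate}, the cycles $z_k$ define a Golod system $W$ for $A$.

Over $R$, only the terms of $z_k$ with $i\leq j\leq n$ survive, and they form a linear cycle of $R$. In this way $W$ gives a system $\overline W$ for $R$, and
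\begin{equation}\label{split}
R\otimes_AC(A,W)\cong C(R,\overline W)\otimes\Lambda(e_{n+1},\ldots,e_m),
\end{equation}
with zero differential on the last factor.

Let $\Omega_i$ be the $i$-th syzygy module of $R$ over $A$, with $\Omega_0=R$. Since the resolution is linear, there are exact sequences
\[
0\longrightarrow\Omega_{i+1}\longrightarrow A(-i)^{b_i}\longrightarrow\Omega_i\longrightarrow0.
\]
For $a\geq2$ we have $H^{a+i}(A(-i),W)=H^a(A,W)=0$. Hence all the connecting maps
\[
H^a(\Omega_0,W)\longrightarrow H^{a+1}(\Omega_1,W)\longrightarrow H^{a+2}(\Omega_2,W)\longrightarrow\cdots
\]
are injective. Each of them lowers the homological degree by one, so $H^a(\Omega_0,W)=0$. By (\ref{split}), the system $\overline W$ is Golod.

\subsection*{Proof of (iii)$\Rightarrow$(i)}

Let $c=\height I$. For a system $W$, let $I_W\subset I$ be the ideal generated by its quadrics $q(z_k)$. Since $I$ is generated by quadrics, Lemma~\ref{subspaces}(a) provides a Golod system $W$ with $\height I_W=c$. Choose one of the smallest possible dimension $s$. Then $s\geq c$.

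Assume that $s>c$. By Theorem~\ref{vanishing} and Lemma~\ref{subspaces}(c), the system $\Ker\chi$ is Golod for all $\chi$ in a non-empty open subset of $W^*\setminus\{0\}$.

The condition $\height I_{\Ker\chi}=c$ is also open in $\chi$, by the semicontinuity of the dimension in a family of projective schemes. It holds for some $\chi$. Indeed, as $K$ is infinite, prime avoidance gives $c$ elements of $W$ whose quadrics form a regular sequence, and we may take any $\chi\neq0$ which vanishes on them.

The two open sets have a common point over $K$, and this contradicts the choice of $s$. Therefore $s=c$. Now $I_W$ has height $c$ and is generated by $c$ quadrics, so $W$ is regular. Lemma~\ref{translate} gives (i).

\subsection*{Proof of the last assertion}

Let $W$ be a regular Golod system of the smallest possible dimension $s$. By Lemma~\ref{subspaces}(b), $\reg R\leq s+1$. Suppose that $\reg R\leq s$. Then $s>0$, because $I\neq0$, and $\theta_W$ vanishes on $H^1(R,W)$, because $H^{s+1}(R,0)=0$. By Lemma~\ref{subspaces}(c), some hyperplane of $W$ is Golod. This hyperplane is again regular, a contradiction.
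\end{proof}

The next statement decides the other three cases left open in \cite[Remark 3.10]{CINR}. Recall from \cite{BF} that, if $f$ is a regular element of degree $1$ or $2$, then $R$ is Koszul if and only if $R/fR$ is Koszul.

\begin{Corollary}\label{regular}
Let $R$ be a Koszul algebra over an infinite field, and let $f\in R$ be a homogeneous regular element of degree $1$ or $2$. Then $R$ has the Backelin--Roos property if and only if $R/fR$ has it.
\end{Corollary}

\begin{proof}
Let $\deg f=1$. Then $R/fR$ has a linear resolution over $R$, so descent follows from Theorem~\ref{main}. Ascent is \cite[Lemma 3.7]{CINR}.

Let $\deg f=2$, and choose $w\in R_1\otimes\Lambda^1$ with $\partial w=f$. If $W$ is a system for $R$, then $W\oplus KT$, with $T\mapsto w$, is a system for $R/fR$. We claim that
\begin{equation}\label{quadric}
H^a(R,W)\cong H^a(R/fR,W\oplus KT)\quad\text{for all }a.
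\end{equation}

Set $C=C(R,W)$ and adjoin an exterior variable $u$ with $du=f$. Since $f$ is regular on $C$, the map $C\langle u\rangle\to C/fC$ is a quasi-isomorphism. It sends the cycle $u'=w-u$ to $w$. Adjoin a divided power variable $T$ on both sides, with $dT=u'$ and $dT=w$, respectively. Filtering by the degree in $T$, we see that
\[
C\langle u\rangle\langle T\rangle\longrightarrow C(R/fR,W\oplus KT)
\]
is a quasi-isomorphism. Its source is $C\otimes_KK\langle u',T\rangle$, and the homology of the second factor is $K$. All these maps preserve both degrees, and (\ref{quadric}) follows.

By (\ref{quadric}), if $R$ has a Golod system, then so does $R/fR$. Conversely, let $V$ be a Golod system for $R/fR$. Then $V\oplus KT$ is Golod by Lemma~\ref{subspaces}(a). Its quadrics lie in $I_2\oplus Kq(w)$. Thus $V\oplus KT=W\oplus KT$, where $W$ consists of the elements whose quadric lies in $I$. By (\ref{quadric}), $W$ is a Golod system for $R$. Theorem~\ref{main} completes the proof.
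\end{proof}

\begin{Corollary}\label{fields}
Let $R$ be a Koszul algebra over $K$.
\begin{enumerate}
\item[{\em (a)}] If $K$ is infinite and $K\subset K'$ is a field extension, then $R$ has the Backelin--Roos property if and only if $K'\otimes_KR$ has it.
\item[{\em (b)}] If $K$ is finite, then the implications of Theorem~\ref{main} and Corollary~\ref{regular} hold after a finite extension of $K$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Condition (iv) of Theorem~\ref{main} is not affected by field extensions, which gives (a). For (b), we apply the two results over the algebraic closure of $K$. The resulting regular Golod system is defined over a finite extension.
\end{proof}

\section{Binomial edge ideals with the Backelin--Roos property}
\label{three}

In this section $K$ is infinite. We use two results of \cite[Corollaries 3.13 and 3.14]{CINR} on Koszul algebras $R$ and $R'$ with the Backelin--Roos property:
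\begin{itemize}
\item[(A)] if $R$ is not a polynomial ring, then its Hilbert series, viewed as a rational function, satisfies $\Hilb_R(-1)\leq0$;
\item[(B)] $R\otimes_KR'$ has the Backelin--Roos property if and only if $R$ or $R'$ is a complete intersection.
\end{itemize}
By Theorem~\ref{main}, the test (A) may now be applied to every retract.

We will compute $\Hilb_R(-1)$ as follows. Suppose that an initial ideal of $I$ is the monomial edge ideal of a graph on all but two of the variables. Let $p(t)$ count the independent sets of this graph by their size. Then
\begin{equation}\label{independent}
\Hilb_R(t)=\frac{p\bigl(t/(1-t)\bigr)}{(1-t)^2},\qquad \Hilb_R(-1)=\frac{p(-1/2)}{4}.
\end{equation}

For a simple graph $G$ on $[n]$, let $f_{ij}=x_iy_j-x_jy_i$ and
\[
R_G=K[x_1,\ldots,x_n,y_1,\ldots,y_n]/(f_{ij}:\{i,j\}\in E(G)).
\]
If $G'$ is an induced subgraph of $G$, then $R_{G'}$ is a retract of $R_G$. The graphs for which $R_G$ is Koszul were determined in \cite{LMMP}. We only need that they are chordal and claw-free \cite[Theorem 2.1]{EHH}.

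The {\em diamond} is the complete graph $K_4$ with one edge removed. A vertex is {\em simplicial} if its neighbors form a clique. The {\em blocks} of $G$ are its maximal $2$-connected subgraphs, its bridges and its isolated vertices.

\begin{Theorem}\label{graphs}
The algebra $R_G$ is Koszul and has the Backelin--Roos property if and only if $G$ is claw-free and has at most one block with more than two vertices, this block being a complete graph or a diamond.
\end{Theorem}

\begin{proof}
We may assume that $G$ is chordal and claw-free.

{\em Reduction to blocks.} Since $G$ is claw-free, each cut vertex lies in exactly two blocks and is simplicial in both. We use the following fact from the proof of \cite[Theorem 2.7]{RR}. If two graphs $G'$ and $G''$ meet in one vertex, which is simplicial in both, then $R_{G'\cup G''}$ is the quotient of $R_{G'}\otimes R_{G''}$ by a regular sequence of two linear forms.

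It follows that $R_G$ is the quotient of $\bigotimes_BR_B$, where $B$ runs over the blocks, by a regular sequence of linear forms. The algebra $R_B$ is a complete intersection if $B$ has at most two vertices. Otherwise it is not, because $B$ contains a triangle, which gives a linear syzygy. Partial tensor products are retracts of the whole one. By Corollary~\ref{regular}, Theorem~\ref{main} and (B), it suffices to treat a $2$-connected graph $G$.

{\em Complete graphs and the diamond.} If $G$ is complete, then its ideal consists of the maximal minors of a generic $2\times n$ matrix and has a $2$-linear resolution. Thus $R_G$ is Koszul and its zero system is Golod.

Let $G$ be the diamond with edges $12,13,23,24,34$, and let $Q$ be the complete intersection defined by $f_{12}$ and $f_{34}$. It is a domain. In $Q$ we have
\[
(f_{23}):f_{13}=(x_2,y_2),\qquad (f_{23},f_{13}):f_{24}=(x_3,y_3).
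\]
The inclusions $\supseteq$ follow from $x_jf_{ik}=x_if_{jk}+x_kf_{ij}$ and the same identity with $y$ in place of $x$. The reverse inclusions hold because each right-hand side is a prime ideal which contains the given ideal but not the element by which we divide.

Hence the kernel of $Q\to R_G$ has a filtration whose factors are $Q$, $Q/(x_2,y_2)$ and $Q/(x_3,y_3)$, each generated in degree $2$. These are retracts of $Q$, so the kernel has a $2$-linear resolution over $Q$. Therefore $R_G$ is Koszul and $Q\to R_G$ is Golod.

{\em The other graphs.} Let $G$ be $2$-connected, and neither complete nor a diamond. Being chordal, it has at least five vertices. By Dirac's theorem \cite{D} it has a simplicial vertex $v$, and $G-v$ is $2$-connected.

We claim that $G$ has a $2$-connected non-complete induced subgraph $G'$ with exactly five vertices. If $G-v$ is complete, we take $v$, two of its neighbors, one non-neighbor and any further vertex. Otherwise, either $G$ has five vertices or we apply induction to $G-v$.

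The graph $G'$ is obtained from $K_4$ or from the diamond by joining a new vertex to a clique with at least two vertices. Joining it to the middle edge of the diamond produces a claw. This leaves three graphs, which can be labeled so that their maximal cliques are the intervals in the table below. For these labelings, the lexicographic initial ideal is generated by the monomials $x_iy_j$ with $i<j$ and $\{i,j\}\in E(G')$ \cite[Theorem 1.1]{HHHKR}. The variables $y_1$ and $x_5$ do not occur, and counting independent sets gives:
\[
\begin{array}{l|l}
\text{maximal cliques of }G' & p(t)\\ \hline
{[1,3],\ [2,4],\ [3,5]} & 1+8t+21t^2+20t^3+5t^4\\
{[1,3],\ [2,5]} & 1+8t+20t^2+18t^3+5t^4\\
{[1,4],\ [2,5]} & 1+8t+19t^2+16t^3+5t^4
\end{array}
\]
In each case $p(-1/2)=1/16$. By (\ref{independent}) and (A), $R_{G'}$ does not have the Backelin--Roos property. By Theorem~\ref{main}, $R_G$ cannot be a Koszul algebra with this property.
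\end{proof}

We finally return to the algebras studied in \cite{BEI}. Let $G_1$ and $G_2$ be graphs on $[m]$ and $[n]$. We write $R_{G_1,G_2}$ for the quotient of $K[x_{ij}]$ by the $2$-minors of the generic $m\times n$ matrix whose rows form an edge of $G_1$ and whose columns form an edge of $G_2$. Pairs of induced subgraphs give retracts; see the proof of the main theorem of \cite{BEI}. When both graphs are complete we get a Segre product, and for these the next statement is essentially contained in \cite{CINR,Ng}.

\begin{Proposition}
Let $K$ have characteristic zero, let $3\leq m\leq n$, and let $G_1,G_2$ be connected. Then $R_{G_1,G_2}$ is Koszul and has the Backelin--Roos property if and only if both graphs are complete and $(m,n)$ is one of $(3,3)$, $(3,4)$, $(3,5)$, $(4,4)$.
\end{Proposition}

\begin{proof}
The four Segre products in the list have the property over an algebraically closed field of characteristic zero \cite[Section 5]{CINR}. By Corollary~\ref{fields}, they have it over $K$.

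Conversely, suppose that $R_{G_1,G_2}$ is Koszul and has the property. By \cite{BEI}, one of the graphs is complete. If the other is not, then, up to transposition, we get as a retract the algebra of the pair formed by $K_3$ and a path with three vertices. By \cite[Theorem 1.3]{EHHQ}, its lexicographic initial ideal is the edge ideal of the path
\[
x_{21},\ x_{32},\ x_{11},\ x_{22},\ x_{33},\ x_{12},\ x_{23}.
\]
Here $p(t)=1+7t+15t^2+10t^3+t^4$ and $p(-1/2)=1/16$, which contradicts Theorem~\ref{main} and (A).

Thus both graphs are complete. If $(m,n)$ is not in the list, then the Segre product of size $3\times6$ or $4\times5$ is a retract. Their $h$-polynomials are $1+10t+10t^2$ and $1+12t+18t^2+4t^3$. Both are positive at $t=-1$, and we reach the same contradiction.
\end{proof}

The general choices made in the proof of Theorem~\ref{main} require an infinite field. We do not know whether the extension in Corollary~\ref{fields}(b) is ever necessary.

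\begin{Question}
Let $R$ be a Koszul algebra over a finite field. If $R$ has a Golod system, must it have a regular one?
\end{Question}

\end{document}
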